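# Convergent representation of the steady-state distribution function for sheared granular systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a representation of the steady-state distribution function of sheared granular particles with a proven error bound. In the Komatsu–Nakagawa form obtained for this system by Chong, Otsuki and Hayakawa, the neglected terms are of order one. The deterministic Liouville equation has no steady density, so we add a weak Zubarev source that leaves the slow variable untouched. With the distribution of that variable as the reference, the cumulant series converges geometrically. For dissipation of order $\dot\gamma^2$, its first term has relative error $O(\dot\gamma^3)$, uniformly on phase space. The series still converges when the source vanishes as $\dot\gamma^{\alpha}$ with $\alpha<1/5$. No mixing or time-reversal property is assumed.

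## 1. Introduction

A statistical mechanics of driven systems needs a counterpart of the Gibbs distribution. The ensembles of McLennan and Zubarev [1,2] supply one in the linear-response regime [3]. Komatsu and Nakagawa reached the next order by writing the steady distribution through two conditioned averages of the excess entropy production [4]. For Markov jump processes with local detailed balance, their formula has been made a rigorous estimate [5].

Granular fluids, however, have neither microscopic reversibility nor a bath that fixes the temperature. Chong, Otsuki and Hayakawa [6] nevertheless obtained for sheared grains

$$
f_{\rm ss}=f_{\rm can}\exp\Big[\tfrac12\big\{\langle\Theta_-^{\rm ex}\rangle+\langle\Theta_+^{\rm ex}\rangle\big\}\Big]+O(\epsilon^3\tau^3).\tag{1.1}
$$

Here $f_{\rm can}$ is canonical, $\Theta^{\rm ex}_\pm$ are excess free energy productions, $\epsilon$ measures the driving and $\tau$ is the relaxation time. They pointed out that $\epsilon\tau$ is of order one, so that the expansion does not converge, and they questioned whether $f_{\rm ss}$ exists. Later work has given exact identities [7], an approximate distribution based on a relaxation-time ansatz [8], and kinetic theories of the one-body distribution [9]. We know of no $N$-body representation with a controlled error.

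The aim of this paper is to construct one. Since the deterministic dynamics has no steady density, some regularization is unavoidable. We use Zubarev's source term [2] in a form that conserves the slow variable, so that $\epsilon\tau$ is still not small. The main step is a bound on the variation of the steady distribution of this variable, uniform as the driving vanishes. It removes $\tau$ from the error in (1.1).

Several ingredients are borrowed. The symmetric cumulant series is that of Refs. [4,6]. The diffusion of an adiabatic invariant was studied in Ref. [10], and non-Gibbsian energy statistics under weak driving and damping were derived heuristically in Ref. [11]. Testing an equation on level sets of its solution is a device of elliptic regularity theory [12], and the passage to the limit in Sec. 4 is a homogenization argument [13].

Section 2 sets up the model and its exact relations. Section 3 derives the representation and its error bound, and Sec. 4 evaluates the reference distribution in the quasielastic limit. The results are collected in Sec. 5. Three appendices contain the technical derivations.

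## 2. Model and exact relations

### 2.1 Equations of motion

Consider $N\ge3$ smooth soft spheres of unit mass and diameter in $D\ge2$ dimensions. They fill a Lees–Edwards cell of side $L>2$, sheared at the rate $\epsilon\equiv\dot\gamma>0$. The SLLOD equations [14] are

$$
\dot{\boldsymbol r}_i=\boldsymbol p_i+\epsilon y_i\boldsymbol e_x,\qquad
\dot{\boldsymbol p}_i=\sum_{j\ne i}\big(\boldsymbol F^{\rm (el)}_{ij}+\boldsymbol F^{\rm (vis)}_{ij}\big)-\epsilon p_{i,y}\boldsymbol e_x,\tag{2.1}
$$

$$
\boldsymbol F^{\rm (el)}_{ij}=a(1-r_{ij})\,\hat{\boldsymbol r}_{ij},\qquad
\boldsymbol F^{\rm (vis)}_{ij}=-\zeta\, b(1-r_{ij})\,(\dot{\boldsymbol r}_{ij}\cdot\hat{\boldsymbol r}_{ij})\,\hat{\boldsymbol r}_{ij}.\tag{2.2}
$$

The functions $a(x)$ and $b(x)$ vanish for $x\le0$. We take $a\ge0$ Lipschitz, and $b$ bounded, nondecreasing and positive for $x>0$. This covers the linear and Hertzian springs and both viscous functions of Ref. [6]. The energy is $H=\sum_i\boldsymbol p_i^2/2+U$, where the elastic potential $U\ge0$ is bounded.

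The shape of the cell depends on the accumulated strain $\gamma$ modulo 1, so a phase point is $\Gamma=(\gamma,\boldsymbol r^N,\boldsymbol p^N)$. We set the total momentum to zero, which leaves $n=D(N-1)\geq4$ momentum components. The Liouvillean splits into elastic, shear and viscous parts,

$$
i\mathcal L=i\mathcal L_0+\epsilon\, i\mathcal L_1+\zeta\, i\mathcal L_2 .\tag{2.3}
$$

The first two are divergence free, and the phase-space compression factor is

$$
\Lambda=-\zeta\sum_i\sum_{j\ne i}b(1-r_{ij})\le0 .\tag{2.4}
$$

The vector field (2.1) is locally of bounded variation, has bounded divergence and grows at most linearly. Such a field generates an invertible flow $\Gamma(t)$ for almost every $\Gamma$, with Jacobian $\exp\int_0^t\Lambda\,ds$. Bounded weak solutions of its transport equations are obtained by integrating along this flow [15]. In particular,

$$
e^{-i\mathcal L^\dagger t}f(\Gamma)=f(\Gamma(-t))\exp\Big[-\int_0^tds\,\Lambda(\Gamma(-s))\Big].\tag{2.5}
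$$

We write $\Gamma_0(t)$ for the flow of $i\mathcal L_0$. Pointwise statements are understood almost everywhere.

### 2.2 The slow variable

Part of the shear work is stored reversibly as the cell deforms. The natural slow variable is therefore the adiabatic invariant [10], the microcanonical entropy

$$
S(\Gamma)=\log\mathcal V(H,\gamma),\qquad 
\mathcal V(E,\gamma)=\int_{H<E}d\boldsymbol r\,d\boldsymbol p\;\propto\int d\boldsymbol r\,(E-U)_+^{n/2}.\tag{2.6}
$$

The set $\{S<z\}$ has volume $e^z$. The average $\langle\cdots\rangle_S$ at fixed $S$ is uniform in $\gamma$ and microcanonical at each $\gamma$.

Define the inverse temperature $\beta=\partial_E\log\mathcal V$ and the stress

$$
\sigma=\sum_ip_{i,x}p_{i,y}+\sum_{i<j}y_{ij}F^{\rm (el)}_{ij,x}.
$$

Let $\bar\sigma(E,\gamma)$ be the microcanonical average of $\sigma$. Since $i\mathcal L_1H=-\sigma$ and $\partial_\gamma\log\mathcal V=\beta\bar\sigma$, we have

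$$
\dot S=\epsilon A+\zeta B,\qquad A=-\beta(\sigma-\bar\sigma),\qquad 
B=-\beta\sum_{i<j}b(1-r_{ij})(\dot{\boldsymbol r}_{ij}\cdot\hat{\boldsymbol r}_{ij})(\boldsymbol p_{ij}\cdot\hat{\boldsymbol r}_{ij}).\tag{2.7}
$$

We write $B_0$ for $B$ at $\epsilon=0$.

Fix any window $[S_-,S_+]$. Below, $c$ and $C$ denote positive constants that depend only on $N,D,L,a,b$ and $S_\pm$. On $\{S\ge S_--2\}$, Eq. (2.6) shows that $\beta$ and $\bar\sigma$ are continuous and that $\beta\le C/(1+H)$. Hence $A$ is continuous there, and for $\epsilon\le1$

$$
|A|+|B|\le C,\qquad \langle A\rangle_S=0,\qquad \langle A^2\rangle_S\ge\frac{n(N-1)}{n+2}>1 .\tag{2.8}
$$

To obtain the last bound, fix the positions. The momenta are then uniform on a sphere, where $\sigma$ has variance $4(H-U)^2(N-1)/[n(n+2)]$. Jensen's inequality and the equipartition relation $\langle\beta(H-U)\rangle_S=n/2$ give the result.

### 2.3 The Liouville equation with a source

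Phase-space contraction is known to favor singular steady states [16]. For the present system, Appendix A shows that for all $\epsilon,\zeta>0$ and all probability densities $f$ and $g$,

$$
\lim_{t\to\infty}\int d\Gamma\,\big|e^{-i\mathcal L^\dagger t}f-g\big|=2 .\tag{2.9}
$$

Thus no density can represent the long-time state of the deterministic dynamics.

Following Zubarev, we therefore let the distribution relax at a small rate $0<\nu\le1$ toward its quasi-equilibrium part:

$$
\partial_tf=-i\mathcal L^\dagger f-\nu\,(f-\mathcal Pf).\tag{2.10}
$$

To define $\mathcal P$, put

$$
Y=\min\{\max(S,S_-),S_+\},\qquad G=e^{-2(S-S_+)_+}.\tag{2.11}
$$

Then $\mathcal Pf$ is the density of the form $G\,\varphi(Y)$ that gives $Y$ the same distribution as $f$ does. Inside the window, $\mathcal P$ is the average at fixed $S$. The two regions outside it are treated as single cells.

Equation (2.10) describes deterministic flights under (2.1), separated by resets at Poisson times. A reset redraws $\Gamma$ from $G\,d\Gamma$ at the current value of $Y$. For $\zeta\le\epsilon\le1$, Eq. (2.8) gives

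$$
|Y(\Gamma(t))-Y(\Gamma)|\le C\epsilon|t|,\qquad \Big|\log\frac{G(\Gamma(t))}{G(\Gamma)}\Big|\le C\epsilon|t| .\tag{2.12}
$$

Resets do not change $Y$, so crossing the window takes a time of at least $c/\epsilon$. The obstacle identified in Ref. [6] is therefore still present.

## 3. Convergent cumulant representation

Our small parameter is

$$
\delta=\nu^{-5}\Big(\epsilon+\frac{\zeta}{\epsilon}\Big).\tag{3.1}
$$

We assume $\delta\le\delta_0$, where $\delta_0$ is a sufficiently small constant of the same kind as $c$. This implies $\zeta\le\epsilon\le\nu^5\delta$. The balance of shear heating and collisional cooling corresponds to $\zeta\propto\epsilon^2$ [6,8], and then $\delta=O(\epsilon/\nu^5)$. Appendix C shows that (2.10) has a unique steady density $f_{\rm ss}$.

### 3.1 Conditioned averages

As the reference distribution we take

$$
f_{\rm q}\equiv\mathcal Pf_{\rm ss}=G\,\varphi(Y)\equiv e^{-\Phi(S)} .\tag{3.2}
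$$

Within the window, $e^{S-\Phi(S)}$ is the steady probability density of $S$. For a flight of duration $t$ that ends at $\Gamma$, define the free energy production

$$
\Theta_t(\Gamma)=\Phi(S(\Gamma))-\Phi(S(\Gamma(-t)))-\int_0^tds\,\Lambda(\Gamma(-s)).\tag{3.3}
$$

For a canonical reference, this would be the time integral of the dissipation function of Ref. [6]. Integrating (2.10) with the help of (2.5) gives

$$
f_{\rm ss}(\Gamma)=f_{\rm q}(\Gamma)\int_0^\infty dt\,\nu e^{-\nu t}e^{\Theta_t(\Gamma)} .\tag{3.4}
$$

There are two natural conditioned averages.

- In $\langle\Theta_-^k\rangle_\Gamma$, we start at $\Gamma$ and run backward for an exponential time. The duration has the weight $\nu e^{-\nu t}$.
- In $\langle\Theta_+^k\rangle_\Gamma$, we observe the steady state at $\Gamma$ and record the production since the last reset. By (3.4), the duration has the weight $\nu e^{-\nu t}e^{\Theta_t}f_{\rm q}/f_{\rm ss}$.

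Both are generated by one function,

$$
\Psi(u)=\log\int_0^\infty dt\,\nu e^{-\nu t}e^{u\Theta_t(\Gamma)} .\tag{3.5}
$$

The cumulants are $\langle\Theta_-^k\rangle^{\rm c}_\Gamma=\Psi^{(k)}(0)$ and $\langle\Theta_+^k\rangle^{\rm c}_\Gamma=\Psi^{(k)}(1)$. Moreover, $\Psi(0)=0$ and $\Psi(1)=\log(f_{\rm ss}/f_{\rm q})$. Expanding $\Psi(1/2)$ about both endpoints gives, so far formally,

$$
\log\frac{f_{\rm ss}}{f_{\rm q}}=\sum_{k=1}^\infty\frac1{2^kk!}\Big\{\langle\Theta_-^k\rangle^{\rm c}_\Gamma-(-1)^k\langle\Theta_+^k\rangle^{\rm c}_\Gamma\Big\}.\tag{3.6}
$$

It remains to show that $\Theta_t$ is small. This is not automatic, because $\Phi$ depends on $\epsilon$ and could vary appreciably over the distance covered in one flight. Comparison with the elastic flow does not exclude this, since chaos separates the two trajectories long before a flight of duration $1/\nu$ ends. We use conservation of probability instead.

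### 3.2 Reduction to the slow variable

Let $\pi$ be the image of $G\,d\Gamma$ under $Y$. It has density $e^z$ on $(S_-,S_+)$ and atoms of mass $e^{S_\pm}$ at $S_\pm$. Let $T$ be exponentially distributed with rate $\nu$. Let $M(dz,dz')$ be the joint law of $Y(\Gamma)$ and $Y(\Gamma(T))$ when $\Gamma$ is distributed as $G\,d\Gamma$.

The transfer operator $K$ of one flight is defined by

$$
\int\chi\,K\psi\,d\pi=\int\psi(z)\chi(z')\,dM .
$$

It is positive and preserves $\int\psi\,d\pi$. By (2.5),

$$
K\psi(z)=\mathsf E_z\big[W\,\psi(Y(\Gamma(-T)))\big],\qquad 
W=\frac{G(\Gamma(-T))}{G(\Gamma)}\,e^{-\int_0^Tds\,\Lambda(\Gamma(-s))},\tag{3.7}
$$

where $\mathsf E_z$ averages over $T$ and over $\Gamma$ at $Y=z$. Equations (2.4) and (2.12) give $|\log W|\le C\epsilon T$. Applying $\mathcal P$ to (3.4), we obtain the closed one-dimensional equation

$$
K\varphi=\varphi,\qquad \int\varphi\,d\pi=1 .\tag{3.8}
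$$

Divide the window into intervals $I_1,\dots,I_\ell$ of equal length $\rho$, a small multiple of $\epsilon$ fixed in Appendix B. Add intervals $I_0$ and $I_{\ell+1}$ of the same length on either side, and extend functions to them by their values at $S_-$ and $S_+$. We write $\bar\psi_k$ for the mean of $\psi$ on $I_k$, and $\bar\psi$ for the corresponding step function.

Appendix B establishes two properties of $M$. First, short flights connect neighboring intervals. For $J=I_k\cup I_{k+1}$ and any $h\ge0$,

$$
\int h\,dM\ge\frac{c\nu}{\epsilon}\int_J dz\int_Jdz'\,h(z,z').\tag{3.9}
$$

Second, the net flux into any measurable set $Q\subset[S_-,S_+]$ is small:

$$
j(Q)\equiv\int\big[\mathbf 1_Q(z')-\mathbf 1_Q(z)\big]dM,\qquad |j(Q)|\le C\,\frac{\zeta+\epsilon^2}{\nu^2}=C\epsilon\nu^3\delta .\tag{3.10}
$$

The second property expresses that shear preserves phase volume. It takes the place of detailed balance in what follows.

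### 3.3 Order estimate of the reference distribution

We first control the averages $\bar\varphi_k$, which are positive by Appendix C. Stationarity says that $\int\varphi(z)[\mathbf 1_Q(z)-\mathbf 1_Q(z')]\,dM=0$. Hence, for any constant $\mu$,

$$
\int\big[\varphi(z)-\mu\big]\big[\mathbf 1_Q(z)-\mathbf 1_Q(z')\big]dM=\mu\,j(Q).\tag{3.11}
$$

If $Q$ is $\{\varphi>\mu\}$ or $\{\varphi\ge\mu\}$, the integrand is nonnegative, and (3.9) applies to it.

Let $\mu$ be a median of $\varphi$ on $J=I_k\cup I_{k+1}$. For $Q=\{\varphi>\mu\}$, keep only $z\in J\cap Q$ and $z'\in J\setminus Q$. The latter set has length at least $\rho$, so

$$
\frac{c\nu\rho}{\epsilon}\int_J(\varphi-\mu)_+\,dz\le C\mu\,\epsilon\nu^3\delta .
$$

For $Q=\{\varphi\ge\mu\}$, keeping $z\in J\setminus Q$ and $z'\in J\cap Q$ gives the same bound for $(\mu-\varphi)_+$. Since $\rho\ge c\epsilon$, we conclude that

$$
\frac1\rho\int_J|\varphi-\mu|\,dz\le C\nu^2\delta\,\mu .
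$$

It follows that $\mu>0$ and $|\log(\bar\varphi_{k+1}/\bar\varphi_k)|\le C\nu^2\delta$. Summing over intervals,

$$
\Big|\log\frac{\bar\varphi(z)}{\bar\varphi(z')}\Big|\le C\nu^2\delta\Big(1+\frac{|z-z'|}{\epsilon}\Big).\tag{3.12}
$$

We next pass from averages to pointwise values. Insert (3.12) and (2.12) into (3.7) to find

$$
|K\bar\varphi-\bar\varphi|\le\bar\varphi\int_0^\infty dt\,\nu e^{-\nu t}\big[e^{C\nu^2\delta(1+t)}-1\big]\le C\nu\delta\,\bar\varphi .\tag{3.13}
$$

By (3.9), there is a number $p=c\nu$ such that $K\psi\ge p\bar\psi$ on $(S_-,S_+)$ for every $\psi\ge0$. Define $\tilde K\psi=K\psi-p\bar\psi$ on this interval and $\tilde K\psi=0$ on the two atoms. Then $0\le\tilde K\le K$, and for small $\delta_0$ Eq. (3.13) gives

$$
\tilde K\bar\varphi\le(1-p/2)\,\bar\varphi .\tag{3.14}
$$

The difference $v=\varphi-\bar\varphi$ vanishes on the atoms and has $\bar v=0$. By (3.8), it satisfies $v=\tilde Kv+(K\bar\varphi-\bar\varphi)$ on $(S_-,S_+)$. Thus $|v|\le\tilde K|v|+C\nu\delta\bar\varphi$. Iterating with (3.14),

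$$
|v|\le\tilde K^k|v|+C\delta\,\bar\varphi .
$$

The first term tends to zero in $L^1(\pi)$ as $k\to\infty$. For bounded functions this follows from (3.14). It extends to all integrable functions by density, because $\tilde K$ does not increase the $L^1(\pi)$ norm.

Therefore $|\varphi/\bar\varphi-1|\le C\delta$. Combined with (3.12), this is the estimate we need:

$$
\Big|\log\frac{\varphi(z)}{\varphi(z')}\Big|\le C\delta\Big(1+\nu^2\,\frac{|z-z'|}{\epsilon}\Big).\tag{3.15}
$$

### 3.4 Convergence of the series

Inserting (3.15), (2.12) and (2.4) into (3.3) gives, on the whole phase space,

$$
|\Theta_t(\Gamma)|\le C\delta\,(1+\nu t).\tag{3.16}
$$

Let $u$ be complex with $|u|\le R\equiv c_*/\delta$. The integral in (3.5) then differs from 1 by at most $e^{Cc_*}/(1-Cc_*)-1$. Choose $c_*$ so that this is below $1/2$, and $\delta_0$ so that $R\ge4$. Then $\Psi$ is analytic for $|u|<R$, with $|\Psi|\le1$. Cauchy's estimate gives

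$$
|\Psi^{(k)}(u)|\le k!\,(2/R)^k\qquad(0\le u\le1).\tag{3.17}
$$

Both Taylor series used in (3.6) thus converge at $u=1/2$, so (3.6) is an identity.

For odd $k$, the $k$th term of (3.6) is at most $2R^{-k}$ in modulus. For even $k$, it contains the difference $\Psi^{(k)}(0)-\Psi^{(k)}(1)$, and the mean value theorem bounds it by $2(k+1)R^{-k-1}$. Consequently,

$$
\Big|\log\frac{f_{\rm ss}}{f_{\rm q}}-\sum_{k=1}^{2q-1}\frac{\langle\Theta_-^k\rangle^{\rm c}_\Gamma-(-1)^k\langle\Theta_+^k\rangle^{\rm c}_\Gamma}{2^kk!}\Big|\le(C\delta)^{2q+1}\qquad(q=1,2,\dots).\tag{3.18}
$$

## 4. Explicit form in the quasielastic limit

The reference $f_{\rm q}$ is fixed by (3.8). We now evaluate it as $\epsilon\to0$ with $\nu$ and $\lambda=\zeta/\epsilon^2$ held fixed. In this section, constants may also depend on $\nu$ and $\lambda$.

The limit involves the cooling rate and the Green–Kubo integral of the elastic system,

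$$
\mathcal C(S)=-\langle B_0\rangle_S,\qquad 
\mathcal D_\nu(S)=\int_0^\infty dt\,e^{-\nu t}\langle A(\Gamma_0(t))A(\Gamma)\rangle_S .\tag{4.1}
$$

Put $A_\nu(\Gamma)=\int_0^\infty dt\,e^{-\nu t}A(\Gamma_0(-t))$. Invariance of $\langle\cdots\rangle_S$ under the elastic flow gives

$$
\mathcal D_\nu=\langle AA_\nu\rangle_S=\nu\langle A_\nu^2\rangle_S .
$$

This is positive, because $(\nu+i\mathcal L_0)A_\nu=A$ and $A$ does not vanish identically on any shell.

### 4.1 The reference distribution

By (3.15), $|\log\varphi(z)-\log\varphi(z')|\le C(\epsilon+|z-z'|)$. The normalization (3.8) and the Arzelà–Ascoli argument therefore give a subsequence along which $\varphi$ converges uniformly to a positive Lipschitz function. Denote the corresponding limit of $f_{\rm q}$ by $F(S)$. By (3.16), $w_\epsilon=(f_{\rm ss}-f_{\rm q})/\epsilon$ is uniformly bounded, so we may also assume that it converges weakly to some $w$.

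Equation (3.4) implies that, along the flow,

$$
\dot f_{\rm ss}=-\Lambda f_{\rm ss}-\nu(f_{\rm ss}-f_{\rm q}).\tag{4.2}
$$

Also, the Jacobian formula gives $\int d\Gamma\,(\dot h+\Lambda h)=0$ for any bounded, compactly supported $h$ that has a bounded derivative along the flow. We make two choices of $h$.

First take $h=f_{\rm ss}\chi$, with $\chi(\Gamma)$ smooth and supported in $\mathcal W=\{S_-<S<S_+\}$. Then

$$
\int d\Gamma\,f_{\rm ss}\,i\mathcal L\chi=\nu\epsilon\int d\Gamma\,w_\epsilon\chi .
$$

Since $f_{\rm q}$ is invariant under the elastic flow, $\int f_{\rm q}\,i\mathcal L_0\chi=0$. Dividing by $\epsilon$ and taking the limit gives $(\nu+i\mathcal L_0)w=-F'A$ weakly in $\mathcal W$. The elastic flow conserves $S$, so we may cut off in $S$ and integrate along it, with the result

$$
w=-F'(S)\,A_\nu .\tag{4.3}
$$

Next take $h=f_{\rm ss}\chi(S)$, with $\chi'$ smooth and supported inside the window, and $\chi=0$ above it. The source does not contribute, because $\chi(S)$ is a function of $Y$. Hence $\int f_{\rm ss}\chi'(\epsilon A+\zeta B)=0$. Using $\langle A\rangle_S=0$, dividing by $\epsilon^2$ and taking the limit, we get

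$$
\langle wA\rangle_S=\lambda F\mathcal C .\tag{4.4}
$$

Equations (4.3) and (4.4) show that $F=e^{-\Phi_0}$, where

$$
\Phi_0'(S)=\lambda\,\frac{\mathcal C(S)}{\mathcal D_\nu(S)}\qquad(S_-<S<S_+).\tag{4.5}
$$

Outside the window, $\Phi_0$ continues with slope 0 below and slope 2 above. Normalization fixes its additive constant. The limit is thus unique, and the whole family converges.

### 4.2 The first correction

The convergence of $w_\epsilon$ is in fact strong. Take $h=f_{\rm ss}^2\chi(S)$, with $\chi\ge0$ smooth and supported inside the window. Equation (4.2) and $\int\chi f_{\rm q}w_\epsilon=0$ give

$$
2\nu\int d\Gamma\,\chi w_\epsilon^2=\epsilon^{-2}\int d\Gamma\,f_{\rm ss}^2\big[\chi'(\epsilon A+\zeta B)-\Lambda\chi\big].
$$

Insert $f_{\rm ss}^2=f_{\rm q}^2+2\epsilon f_{\rm q}w_\epsilon+O(\epsilon^2)$ and pass to the limit. The term containing $\Lambda$ can be integrated by parts, since $\Lambda/\zeta$ is the divergence of $i\mathcal L_2$. With (4.3)–(4.5), the right-hand side tends to

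$$
\begin{aligned}
\int d\Gamma\,\big[2F\chi'wA+\lambda F^2\chi'B_0+\lambda(F^2\chi)'B_0\big]
&=-2\lambda\int d\Gamma\,\chi\,\mathcal C FF'\\
&=2\int d\Gamma\,\chi\,\mathcal D_\nu F'^2=2\nu\int d\Gamma\,\chi w^2 .
\end{aligned}
$$

Weak convergence, convergence of these norms and the uniform bound on $w_\epsilon$ imply $w_\epsilon\to w$ in $L^2(\mathcal W)$. In that norm,

$$
\frac{f_{\rm ss}}{f_{\rm q}}=1-\epsilon\,\beta\Phi_0'\int_0^\infty dt\,e^{-\nu t}\big[\sigma(\Gamma_0(-t))-\bar\sigma\big]+o(\epsilon).\tag{4.6}
$$

This is a controlled counterpart, for (2.10), of the approximate distribution of Ref. [8].

### 4.3 On the canonical reference

Formula (4.5) does not involve the window, so we may examine it at large $S$. The forces are bounded, and at high energy they hardly turn the momentum vector in a fixed time. Hence $\mathcal D_\nu\to n(N-1)/[(n+2)\nu]$. The positions become uniform, so $\mathcal C\to\bar b\equiv N(N-1)L^{-D}\int d\boldsymbol r\,b(1-r)$. Therefore

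$$
\Phi_0'(S)\to\frac{(n+2)\,\bar b}{n(N-1)}\,\lambda\nu\qquad(S\to\infty).\tag{4.7}
$$

A canonical distribution would require $\beta\Phi_0'$ to be constant. For $\lambda>0$, this product is positive at high energy but tends to zero there. On a sufficiently wide window, no choice of temperature reproduces even the leading order at finite $N$.

Equation (4.7) also explains the role of the upper cell. Without it, the limiting density $e^{S-\Phi_0}$ of $S$ would not be normalizable for small $\lambda\nu$.

## 5. Summary

We can now state our results together.

**Theorem.** *Fix $N,D,L,a,b$ and the window $[S_-,S_+]$. There are constants $\delta_0$ and $C$ such that (i) and (ii) hold whenever $0<\nu\le1$ and $\delta=\nu^{-5}(\dot\gamma+\zeta/\dot\gamma)\le\delta_0$.*

*(i) Equation (2.10) has a unique steady density $f_{\rm ss}$. Every initial density converges to it in $L^1$.*

*(ii) For almost every $\Gamma$,*

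$$
f_{\rm ss}(\Gamma)=\exp\Big[-\Phi(S)+\tfrac12\big\{\langle\Theta_-\rangle_\Gamma+\langle\Theta_+\rangle_\Gamma\big\}+r(\Gamma)\Big],\qquad|r(\Gamma)|\le(C\delta)^3 .\tag{5.1}
$$

*The full series (3.6) converges absolutely and uniformly, with the remainder bound (3.18).*

*(iii) As $\dot\gamma\to0$ at fixed $\nu$ and $\zeta/\dot\gamma^2$, the ratio $f_{\rm ss}/e^{-\Phi_0}$ tends uniformly to 1, with $\Phi_0$ given by (4.5). The first correction to $f_{\rm ss}/f_{\rm q}$ is (4.6).*

The relaxation time does not appear in (5.1), in contrast to (1.1). The formula describes the true long-time state, and it needs no steady state in the negative time direction. For $\zeta=O(\dot\gamma^2)$ and fixed $\nu$, its relative error is $O(\dot\gamma^3)$. For $\nu=\dot\gamma^\alpha$ with $\alpha<1/5$, the error is $O(\dot\gamma^{3-15\alpha})$. The representation thus becomes exact in a limit in which the deterministic flights become infinitely long.

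These results have limits. They concern the regularized equation (2.10). By (2.9), the source cannot be dropped, and we make no claim about singular steady states at $\nu=0$. The constants depend on $N$, and the exponent $1/5$ is not claimed to be optimal. Finally, (5.1) uses the exact one-variable function $\Phi$, and we have not estimated how fast it approaches $\Phi_0$.

## Appendix A. Absence of a steady density without the source

Here we prove (2.9). Write $f_t=e^{-i\mathcal L^\dagger t}f$. Since $\int|f_t-g|=2-2\int\min(f_t,g)$, it suffices by dominated convergence to show that $f_t\to0$ in measure on sets of finite volume.

Let $\mathcal J_s\le1$ be the Jacobian of the flow over a time $s$. For $\theta>0$, put $m(t)=\int d\Gamma\,\min(f_t,\theta)$. A change of variables gives $m(t+s)=\int d\Gamma\,\min(f_t,\theta\mathcal J_s)$, so

$$
m(t)-m(t+s)\ge\theta\int_{f_t>\theta}d\Gamma\,(1-\mathcal J_s)\ge0 .
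$$

Thus $m$ decreases to a limit, and the left-hand side tends to zero as $t\to\infty$. This proves the claim on the set where $\mathcal J_s<1$ for some integer $s$.

On the remaining set $Z$, the particles never overlap in the future, so $p_{i,x}(t)=p_{i,x}-\epsilon tp_{i,y}$. Then $H\to\infty$ unless all $p_{i,y}$ vanish, which defines a null set. For each $E$, almost every trajectory therefore lies outside $Z\cap\{H\le E\}$ at all late times. By dominated convergence, the mass that $f_t$ gives to this set tends to zero, which completes the proof.

## Appendix B. Two estimates for a single flight

We begin with (3.9). Let $z\in[S_--1,S_++1]$. By (2.8), the positive and negative parts of $A$ each have a mean of at least $1/(2C)$ on the shell $S=z$. Hence there is a $c_0>0$ such that each of the events $A\ge2c_0$ and $A\le-2c_0$ has probability at least $c$ on this shell.

On the compact set $\{S_--2\le S\le S_++2\}$, the function $A$ is uniformly continuous and the phase velocity is bounded. So there is a $t_0>0$, independent of $\epsilon,\zeta,\nu$, such that $A$ changes by at most $c_0$ in a time $t_0$.

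For a starting point with $A\ge2c_0$, Eq. (2.7) and $\zeta/\epsilon\le\delta_0$ then give

$$
\tfrac12c_0\epsilon\le\dot S\le C\epsilon\qquad(0\le t\le t_0).
$$

The density of $T$ is at least $\nu e^{-t_0}$ on $[0,t_0]$. Therefore the law of $S(\Gamma(T))$ has density at least $c\nu/\epsilon$ on $[z,z+c_1\epsilon]$, where $c_1=c_0t_0/2$. Starting points with $A\le-2c_0$ give the same bound on $[z-c_1\epsilon,z]$.

Under $G\,d\Gamma$, the density of $S$ is bounded below on $[S_--1,S_++1]$. Choosing $c_1\epsilon/4\le\rho\le c_1\epsilon/2$, we obtain (3.9).

We turn to (3.10). With $G_t=e^{-i\mathcal L^\dagger t}G$,

$$
j(Q)=\int_0^\infty dt\,\nu e^{-\nu t}\int d\Gamma\,\mathbf 1_Q(Y)\,(G_t-G).
$$

Passing to the complement of $Q$ only changes the sign of $j$, so we may assume $S_+\notin Q$. The integral is then confined to $\{S<S_+\}$, where $G=1$. On this set, (2.5) and (2.8) give

$$
-2\,(Y-S_++C\epsilon t)_+\le G_t-1\le e^{C\zeta t}-1 .
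$$

The set has volume $e^{S_+}$. The integral of $(Y-S_++C\epsilon t)_+$ over it is at most $C\epsilon^2t^2$. This is immediate on $\mathcal W$, and on the lower cell it follows from $(x-\Delta)_+\le x^2/(4\Delta)$ with $\Delta=S_+-S_-$.

Averaging over $t$, with $C\zeta\le\nu/2$, gives $|j(Q)|\le C(\zeta/\nu+\epsilon^2/\nu^2)$. This implies (3.10).

## Appendix C. Existence of the steady state

By (3.9), there is a $c'>0$, depending on $\epsilon$ and $\nu$, such that

$$
K\psi\ge c'\,\bar\psi_k\quad\text{on }I_{k'}\qquad(\psi\ge0,\ |k-k'|\le1).\tag{C.1}
$$

Here $I_0$ and $I_{\ell+1}$ stand for the two atoms. Descending to $I_0$ and staying there, we find for some $c''>0$

$$
K^{\ell+1}\psi\ge c''\,\mathbf 1_{\{S_-\}}\int\psi\,d\pi .
$$

This is Doeblin's condition, so $K^{\ell+1}$ strictly contracts the $L^1(\pi)$ distance between probability densities. Hence (3.8) has a unique nonnegative solution. It is positive at $S_-$, and (C.1) then shows that every $\bar\varphi_k$ is positive.

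The steady densities of (2.10) are exactly the probability densities that satisfy

$$
f=\int_0^\infty dt\,\nu e^{-\nu t}e^{-i\mathcal L^\dagger t}\mathcal Pf .
$$

They correspond one to one to the nonnegative solutions of (3.8). This proves existence and uniqueness.

Finally, the resets that occur at $Y=S_-$ are regeneration times of the process. By Doeblin's condition, the number of flights before the first one, and between successive ones, has a geometric tail. The cycle duration therefore has a finite mean by Wald's identity, and its law is absolutely continuous. A regenerative process with these properties converges in total variation to its stationary law [17].
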